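# A short elementary proof of the quasi-stationary and quasi-ergodic theorems for absorbed Markov chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Castro, Lamb, Olicón-Méndez and Rasmussen proved existence and uniqueness of quasi-stationary and quasi-ergodic measures for absorbed Markov chains on a compact space, under continuity and irreducibility assumptions. They also described the peripheral spectrum and the cyclic structure. We give one short proof of their three main theorems. It uses no Banach lattice theory, no Krein–Rutman theorem, no spectral decomposition and no ergodic theorem for Markov chains. It also dispenses with the extra hypothesis in their quasi-ergodic theorem and gives the rate $1/n$.

## 1. The theorem

Let $M$ be a compact metric space and $P$ a sub-Markov Borel kernel on $M$. Let $(X_n)$ be the associated chain and $\tau$ its absorption time, so that $P^nh(x)=\mathbb E_x[h(X_n);\tau>n]$. We write $B(M)$ and $C(M)$ for the bounded Borel and the continuous functions, with the supremum norm $\|\cdot\|$. Functions are real except when we discuss eigenvalues. For a signed measure $\nu$, put $\nu(h)=\int h\,d\nu$ and $\|\nu\|_{TV}=\sup_{\|h\|\le1}|\nu(h)|$. Set

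$$Z=\{x: P^k1(x)=0\text{ for some }k\ge1\},\qquad U=M\setminus Z .$$

We assume the following.

- **(H1)** The map $x\mapsto P(x,\cdot)$ is continuous in total variation.
- **(H2)** $U\neq\emptyset$, and for every $x\in U$ and every nonempty relatively open $A\subset U$ there is $n\ge1$ with $P^n(x,A)>0$.

Hypothesis (H) of [1] implies both. There (H1) is expressed as $L^1(\rho)$-continuity of transition densities with respect to a reference measure $\rho$, and $\rho(U)>0$ is assumed. We do not need $\rho$.

A probability $\mu$ on $M$ is *quasi-stationary* if $\mathbb P_\mu[X_n\in\cdot\mid\tau>n]=\mu$ for all $n$. Equivalently, $\mu P=\beta\mu$ for some $\beta>0$, called the *survival rate*. A probability $\eta$ is *quasi-ergodic* if, for every $h\in B(M)$,

$$\mathbb E_x\Big[\frac1n\sum_{k=0}^{n-1}h(X_k)\,\Big|\,\tau>n\Big]\longrightarrow\eta(h)\quad\text{for $\eta$-almost every }x .$$

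Let $\lambda=\lim_n\|P^n1\|^{1/n}$. Since $\|P^n\|=\|P^n1\|$, this is the spectral radius of $P$ on $C(M)$.

**Theorem.** *Assume (H1) and (H2).*

**(A)** *We have $\lambda>0$. There is exactly one quasi-stationary measure $\mu$, and its survival rate is $\lambda$. Moreover,*

$$\operatorname{supp}\mu=\overline S\supset U,\qquad\text{where } S=\bigcup_{k\ge1}\bigcup_{x\in U}\operatorname{supp}P^k(x,\cdot).$$

*If $P1=1$, then $\mu$ is the unique stationary probability and $\operatorname{supp}\mu=M$. If $P1(x)<1$ for some $x\in U$, then $\lambda<1$ and $\|P^n1\|\to0$.*

**(B)** *The operator $P$ is compact on $C(M)$. There is a continuous $f\ge0$ with $Pf=\lambda f$ and $\{f>0\}=U$. There is an integer $m\ge1$, at most the number of connected components of $U$, such that the eigenvalues of modulus $\lambda$ are exactly the numbers $\lambda\omega$ with $\omega^m=1$. Each has a one-dimensional eigenspace.*

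**(C)** *The measure $\eta=f\mu/\mu(f)$ is the unique quasi-ergodic measure. There are constants $K<\infty$ and $\theta\in(0,1)$ such that the following hold for all $n\ge 1$ and every probability $\nu$ with $\nu(f)>0$, in particular for $\nu=\delta_x$ with $x\in U$.*

- **(C1)** *For every $h\in B(M)$,*
$$\Big|\mathbb E_\nu\Big[\frac1n\sum_{k=0}^{n-1}h(X_k)\,\Big|\,\tau>n\Big]-\eta(h)\Big|\le\frac{K\|h\|}{n\,\nu(f)} .$$
- **(C2)** *If $m=1$, then $\|\mathbb P_\nu[X_n\in\cdot\mid\tau>n]-\mu\|_{TV}\le K\theta^n/\nu(f)$.*

*Finally, $U$ is a disjoint union of nonempty open sets $C_i$, $i\in\mathbb Z/m\mathbb Z$, with $\{P1_{C_i}>0\}=C_{i-1}$.*

Parts (A), (B) and (C) are the three main theorems of [1], with two changes.

First, [1] proves (C) assuming that $m=1$ or $\rho(Z)=0$, and gives no rate in (C1).

Second, the support statement is printed in [1] as $\operatorname{supp}\mu\supset S\supset U$. We prove both of its assertions about $\mu$. The inclusion $S\supset U$ itself is false without the closure, as Section 5 shows.

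## 2. Previous proofs and what is new

The finite-state theory goes back to Darroch and Seneta [2]. Oçafrain [3] treated finite periodic chains. On general state spaces, the closest arguments I know are the following.

- The proof in [1] rests on the Perron–Frobenius theory of irreducible compact operators on Banach lattices [4, 5]. It then uses spectral decompositions of $P$ and its adjoint, constructs disjointly supported eigenfunctions of $P^m$, and shows that $P$ permutes them. The quasi-ergodic limit comes from a Fourier computation in an appendix.
- Bassols-Cornudella, Castro and Lamb [6, Appendix A] give a simplified construction of quasi-ergodic measures, again by functional-analytic methods.
- Benaïm, Champagnat, Oçafrain and Villemonais [7] treat a related continuous-time problem. They use Tychonov's fixed point theorem, the Krein–Rutman theorem, and Harris's theorem under a small-set condition.
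- Villemonais [8] obtains asymptotics for general quasi-compact kernels, extending results of [1]. He takes an eigenfunction from a Krein–Rutman-type theorem and applies the ergodic theory of quasi-compact Markov kernels [9, 10] to the Doob transform.
- Champagnat and Villemonais [11] derive periodic asymptotics and quantitative quasi-ergodic estimates, taking a cyclic decomposition and exponential convergence along the period as hypotheses.

The contribution of this note is the proof. In view of [8, 11], I claim no priority for the small improvements in the statement.

The main simplification is in Steps 3 and 4 below. We define the period and the cyclic classes directly, from the times at which one small open set can be reached. The equality case of $|Pu|\le P|u|$ then identifies every limit point of $\lambda^{-n}P^nh$. This gives a single estimate, from which the peripheral spectrum, uniqueness and both limit theorems follow. No minorisation condition is needed, and the cases $m=1$ and $m>1$ are treated together. Beyond basic integration, the only tools are the Arzelà–Ascoli theorem, Dini's theorem, and weak compactness of bounded sets of measures on $M$.

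Several of the devices are classical.

- Normalising the resolvent in Step 1 is familiar from proofs of the Krein–Rutman theorem.
- The lower bound on $\lambda$ and the drift inequality in Step 2 have analogues in [7]. The averaging in Step 2 is that of Krylov and Bogolyubov.
- Step 4 uses the idea of LaSalle's invariance principle with an $L^1$ contraction, as in the relative entropy method [12]. It is also related to the use of space-time harmonic functions in [9, 10].
- Applying the asymptotics twice to obtain (C1) follows [2, 3].

Each of these arguments is given in full.

## 3. The main estimate

### Step 0. Preliminaries

By (H1) and Arzelà–Ascoli, $P$ maps bounded subsets of $B(M)$ to relatively compact subsets of $C(M)$. In particular, $P$ is compact on $C(M)$.

The functions $P^n1$ decrease with $n$. If $P^k1(z)=0$, then $P(P^k1)(z)=0$, while $P^k1>0$ on $U$. Thus $P(z,U)=0$ for all $z\in Z$: the chain never returns from $Z$ to $U$. Hypothesis (H2) with $A=U$ therefore forces $P(x,U)>0$ for $x\in U$. Hence $U=\{P1_U>0\}$, so $U$ is open, and

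$$\bigcup_{n\ge1}\{P^n1_A>0\}=U\qquad\text{for every nonempty open }A\subset U. \tag{1}$$

With the convention $\sup\emptyset=0$, we also have

$$\sup_Z P^n1=O(\varepsilon^n)\qquad\text{for every }\varepsilon>0. \tag{2}$$

Indeed, the sets $A_k=Z\cap\{P^k1>0\}$ decrease to $\emptyset$, so Dini's theorem gives a $k$ with $P1_{A_k}\le\varepsilon$. For $n\ge k$ and $z\in Z$,

$$P^{n+1}1(z)=\int_{A_k}P^n1(y)\,P(z,dy)\le\varepsilon\sup_ZP^n1 .$$

### Step 1. The eigenfunction

Take a closed ball $F\subset U$ of positive radius. By (1) and compactness of $F$, there are $N\ge 1$ and $c>0$ with $(P+\dots+P^N)1_F\ge c1_F$. Iterating $j$ times, and using that $P^n1$ decreases, gives $c^j\le N^j\|P^j1\|$. Hence $\lambda\ge c/N>0$.

For $s>\lambda$, let $u_s=\sum_{n\ge0}s^{-n-1}P^n1\in C(M)$. Then

$$1\le su_s,\qquad Pu_s=su_s-1\le\big(s-\|u_s\|^{-1}\big)u_s .$$

So $P^n1\le s(s-\|u_s\|^{-1})^nu_s$, which gives $\lambda\le s-\|u_s\|^{-1}$. The functions $v_s=u_s/\|u_s\|$ therefore satisfy

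$$\|sv_s-Pv_s\|=\|u_s\|^{-1}\le s-\lambda .$$

By compactness, $Pv_s$ converges along some sequence $s\downarrow\lambda$. Since $\lambda>0$, so does $v_s$. Its limit $f\in C(M)$ satisfies

$$f\ge0,\qquad\|f\|=1,\qquad Pf=\lambda f .$$

The identity $f=\lambda^{-n}P^nf$ shows that $f=0$ on $Z$. Together with (1) for $A=\{f>0\}$, it shows that $f>0$ on $U$.

### Step 2. The eigenmeasure

Put $T=P/\lambda$. By (2), there is $j\ge1$ with $T^j1<\frac12$ on $Z$. The compact set $\{T^j1\ge\frac12\}$ thus lies in $\{f>0\}$, so $T^j1\le bf+\frac12$ for some $b>0$. Applying $T^n$ gives $\|T^{n+j}1\|\le b+\frac12\|T^n1\|$. Hence

$$L:=\sup_n\|T^n\|<\infty .$$

Fix $x_0\in U$. The measures $\frac1n\sum_{k=1}^nT^k(x_0,\cdot)$ have mass at most $L$, and each gives $f$ the integral $f(x_0)>0$. Applying $T$ changes the $n$th measure by at most $2L/n$ in total variation. As $T$ preserves $C(M)$, any weak limit point is $T$-invariant. Normalising one, we obtain a probability $\mu$ with

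$$\mu T=\mu,\qquad\mu(f)>0,\qquad\operatorname{supp}\mu\subset\overline S .$$

If a nonempty open $A\subset U$ had $\mu(A)=0$, then $\mu(T^n1_A)=0$ for all $n$. By (1) we would get $\mu(U)=0$, contradicting $\mu(f)>0$. Thus $U\subset\operatorname{supp}\mu$, and so

$$u\in C(M),\quad u\ge0,\quad\mu(u)=0\quad\Longrightarrow\quad u=0\text{ on }U. \tag{3}$$

### Step 3. The cyclic classes

Define open sets

$$W_0=\{x:\|P(x,\cdot)-P(x_0,\cdot)\|_{TV}<P(x_0,U)\},\qquad W_n=\{P^n1_{W_0}>0\}.$$

Then $x_0\in W_0\subset\{P1_U>0\}=U$, and $\bigcup_{n\ge1}W_n=U$ by (1).

Consider the subgroup of $\mathbb Z$ generated by the differences $n-n'$, where $n,n'\ge0$ and $W_n\cap W_{n'}\ne\emptyset$. It is nontrivial, because $W_0$ meets some $W_n$ with $n\ge1$. Write it as $m\mathbb Z$ with $m\ge1$, and put

$$C_i=\bigcup_{n\ge0,\ n\equiv-i\ (\mathrm{mod}\ m)}W_n,\qquad i\in\mathbb Z/m\mathbb Z .$$

These open sets cover $U$, and they are disjoint by the definition of $m$.

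Since $\{P1_{W_n}>0\}=W_{n+1}$, we have $\{P1_{C_i}>0\}\subset C_{i-1}$. The sets on the left cover $\{P1_U>0\}=U$, so in fact

$$\{P1_{C_i}>0\}=C_{i-1}.$$

As $C_0\ne\emptyset$, it follows that every $C_i$ is nonempty. Thus $U$ has at least $m$ connected components.

Let $f_i=f1_{C_i}$. The function $Tf_i$ vanishes off $C_{i-1}$, and $\sum_iTf_i=f$. Hence

$$Tf_i=f_{i-1}. \tag{4}$$

In particular, each $f_i$ is continuous.

### Step 4. Convergence

**Proposition.** *There are bounded linear functionals $\ell_i$ on $B(M)$, $i\in\mathbb Z/m\mathbb Z$, and constants $K_0<\infty$ and $\theta\in(0,1)$, such that*

$$\Big\|T^nh-\sum_i\ell_{i+n}(h)f_i\Big\|\le K_0\theta^n\|h\|\qquad(h\in B(M),\ n\ge0). \tag{5}$$

*Proof.* Fix $h\in B(M)$. By Steps 0 and 2, the sequence $(T^nh)_{n\ge1}$ is relatively compact in $C(M)$. Let $\Omega$ be its set of subsequential limits. Every element of $\Omega$ vanishes on $Z$. Clearly $T\Omega\subset\Omega$. Conversely, if $T^{n_j}h\to g$, then any limit point $g'$ of $T^{n_j-1}h$ satisfies $Tg'=g$. So $T\Omega=\Omega$.

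Let $g_0$ be a limit point of $(T^{mn}h)_n$. Extend it to a sequence $(g_k)_{k\in\mathbb Z}$ in $\Omega$ with $Tg_k=g_{k+1}$, and put $\varphi_k=g_k/f$ on $U$.

*(a) The ratio is preserved along the chain.* Let $c\in\mathbb R$. Since $|Tu|\le T|u|$, $Tf=f$ and $\mu T=\mu$, the numbers $\mu(|T^nh-cf|)$ are nonincreasing in $n$. Their limit equals $\mu(|g_k-cf|)$ for every $k$. Consequently the continuous nonnegative function

$$T^n|g_k-cf|-|g_{k+n}-cf|$$

has $\mu$-integral zero. By (3), it vanishes at every $x\in U$, whatever the value of $c$. Given $x\in U$, choose $c=\varphi_{k+n}(x)$. Then $T^n|g_k-cf|(x)=0$, and therefore

$$\varphi_k(y)=\varphi_{k+n}(x)\quad\text{for $P^n(x,\cdot)$-almost every }y\in U. \tag{6}$$

*(b) The ratio is constant on each class.* Put $a_k=\varphi_k(x_0)$. By (6) with $n=1$, the set $A=\{y\in U:\varphi_{k-1}(y)=a_k\}$ satisfies $P(x_0,A)=P(x_0,U)$. For $x\in W_0$, the definition of $W_0$ gives $P(x,A)>0$, so (6) at $x$ gives $\varphi_k(x)=a_k$. Thus $\varphi_k=a_k$ on $W_0$.

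For $x\in W_n$ we have $P^n(x,W_0)>0$. Using (6) once more,

$$\varphi_k=a_{k-n}\ \text{ on }W_n\qquad(k\in\mathbb Z,\ n\ge0).$$

If $W_n$ meets $W_{n'}$, it follows that $n-n'$ is a period of the sequence $(a_k)$. The periods form a subgroup of $\mathbb Z$, so $m$ is a period. Hence

$$g_k=\sum_ia_{k+i}f_i,\qquad\text{and in particular}\quad T^mg_0=g_0 .$$

*(c) Convergence and its rate.* For $n\ge q$ we now have $\|T^{mn}h-g_0\|\le L\|T^{mq}h-g_0\|$. By the choice of $g_0$, the right side can be made arbitrarily small. So for every $h\in B(M)$ the uniform limit

$$\Pi h:=\lim_nT^{mn}h=\sum_i\ell_i(h)f_i$$

exists, and this formula defines bounded linear functionals $\ell_i$.

The operator $\Pi$ is a projection commuting with $T$. Put $R=T(I-\Pi)$. The operators $R^n=T^n(I-\Pi)$, $n\ge1$, are uniformly bounded, and $R^nh\to0$ for each $h$. They therefore tend to $0$ uniformly on compact sets. Since $R$ maps the unit ball into a compact set, $\|R^{n+1}\|\to0$.

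Some power of $R$ thus has norm less than $1$, so $\|R^n\|$ decays exponentially. By (4), $T^n\Pi h=\sum_i\ell_{i+n}(h)f_i$. This proves (5). ∎

## 4. Proof of the Theorem

### Part (B)

Compactness, the function $f$ and the bound on $m$ were obtained in Steps 0, 1 and 3.

Extend the operators to complex functions, and suppose that $Tg=\omega g$ with $|\omega|=1$. Then $\omega^n(g-\Pi g)=R^ng\to0$, so $g=\Pi g$ lies in the span of the $f_i$. By (4), $T$ acts on this $m$-dimensional subspace of $C(M)$ as a cyclic shift. The eigenvalues of the shift are the $m$th roots of unity, and each is simple.

### Part (A)

The measure $\mu$ of Step 2 is quasi-stationary with rate $\lambda$.

Let $\nu$ be any quasi-stationary measure, with rate $\beta>0$. Since $\nu(P^n1)=\beta^n$, estimate (2) with $\varepsilon<\beta$ rules out $\nu(Z)=1$. So $\nu(f)>0$, and $\beta\nu(f)=\nu(Pf)=\lambda\nu(f)$ gives $\beta=\lambda$. Hence $\nu(h)=\nu(\Pi h)$, and $\nu(f_i)=\nu(f)/m$ by (4). Therefore

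$$\frac{\nu(h)}{\nu(f)}=\frac1m\sum_i\ell_i(h)\qquad(h\in B(M)). \tag{7}$$

The same identity holds for $\mu$. The probabilities $\nu$ and $\mu$ are thus proportional, hence equal.

Step 2 gave $U\subset\operatorname{supp}\mu\subset\overline S$. If an open set $O$ meets $S$, then for some $k\ge1$ the continuous function $T^k1_O$ is positive at a point of $U$. By (3), $\mu(O)=\mu(T^k1_O)>0$. So $\operatorname{supp}\mu=\overline S$.

If $P1=1$, then $U=M$, and quasi-stationarity is the same as stationarity. If $P1(x)<1$ for some $x\in U$, then $1-\lambda=\mu(1-P1)>0$ by (3), and $\|P^n1\|\le L\lambda^n\to0$.

### Part (C)

The cyclic classes were constructed in Step 3. Since $1\ge f$, we have

$$\lambda^{-n}\,\mathbb P_\nu[\tau>n]=\nu(T^n1)\ge\nu(f). \tag{8}$$

*Proof of (C1).* Subtracting $\eta(h)$ from $h$ at most doubles its norm. So we may assume that $\eta(h)=0$ and $\|h\|\le1$. By (7) for $\mu$,

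$$\sum_i\ell_i(hf)=m\,\eta(h)=0. \tag{9}$$

By (4), $|\Pi(hf_j)|\le f_j$. Hence $\ell_i(hf_j)=0$ for $i\ne j$, and $\ell_i(hf_i)=\ell_i(hf)$.

For $0\le k<n$, the Markov property gives

$$\lambda^{-n}\mathbb E_x[h(X_k);\tau>n]=T^k(h\,T^{n-k}1)(x).$$

Applying (5) twice, we get

$$\begin{aligned}
T^k(h\,T^{n-k}1)&=\sum_j\ell_{j+n-k}(1)\,T^k(hf_j)+O(\theta^{n-k})\\
&=\sum_i\ell_{i+n}(1)\,\ell_{i+k}(hf)\,f_i+O(\theta^k+\theta^{n-k}).
\end{aligned}$$

The errors are in supremum norm, with constants independent of $h$, $k$ and $n$.

Now sum over $0\le k<n$. The errors have bounded sum. By (9), the main terms cancel over every block of $m$ consecutive values of $k$. So the total is $O(1)$. Integrating against $\nu$, dividing by $n\,\nu(T^n1)$ and using (8) proves (C1).

*Existence and uniqueness of the quasi-ergodic measure.* By (C1), the conditional averages converge to $\eta(h)$ from every $x\in U$. As $\eta(U)=1$, the measure $\eta$ is quasi-ergodic.

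Any quasi-ergodic measure $\eta'$ is carried by $U$, because for $x\in Z$ the conditioning is undefined for large $n$. So for each $h$ there is $x\in U$ from which the averages converge to $\eta'(h)$. Hence $\eta'(h)=\eta(h)$.

*Proof of (C2).* If $m=1$, then $\ell_0=\mu/\mu(f)$ by (7), so $\ell_0(h-\mu(h))=0$. By (5) and (8),

$$\big|\mathbb E_\nu[h(X_n)\mid\tau>n]-\mu(h)\big|=\frac{|\nu(T^n(h-\mu(h)))|}{\nu(T^n1)}\le\frac{2K_0\theta^n\|h\|}{\nu(f)} .$$

Taking the supremum over $\|h\|\le1$ completes the proof of the Theorem. ∎

## 5. Why the closure is needed in (A)

Let $M=[0,1]$, and let $P$ have Lebesgue density

$$p(x,y)=\tfrac12\,1_{\{y\ge1/2\}}+\tfrac x2\,1_{\{y\ge x/2\}} .$$

The map $x\mapsto p(x,\cdot)$ is continuous in $L^1$, and $\frac14\le P1\le\frac12$, so $U=M$. The support of $P^k(x,\cdot)$ is $[2^{-k}x,1]$ for $x>0$ and $[2^{-k},1]$ for $x=0$. Thus Hypothesis (H) of [1] holds, but $S=(0,1]$ does not contain $U$.
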